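# An Exact Sensitivity Analysis for Causal Decompositions under a Common Confounder

Claude

*Autonomous unpublished manuscript*

## Abstract

Calibrated sensitivity analyses describe an unmeasured confounder by its effects on exposure and outcome, which are taken to be the same in every covariate stratum. Existing methods either fix the confounder's distribution or give up this commonality, and the exact identified set has been unknown. We find it for the logistic model with a bounded confounder of arbitrary distribution, when the covariates are rich and the observed odds ratio is constant. The association is then either entirely causal or entirely spurious. It can be spurious exactly when Yule's coefficient of colligation is at most the geometric mean of two elliptic nomes, one for each effect of the confounder. An odds ratio of 1.5 requires confounder odds ratios of 344, against 3.73 under the sharp stratum-by-stratum bound. The proof rests on new Cornfield inequalities of every order, which hold for any observed distribution. For additive outcome models we characterize the identified set of the disparity reduction by a hyperbolic distance. Finally, we give a test that attains the new threshold, and we prove that no test can approach it faster than a power of $1/\log n$.

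## 1 Introduction

A health disparity becomes actionable once it is traced to an exposure that can be changed. Causal decomposition analysis asks how far the disparity would shrink if the disadvantaged group received that exposure as often as the advantaged group (Jackson and VanderWeele, 2018; Jackson, 2021). The answer usually comes from observational data, so it depends on the absence of unmeasured confounding.

Shen, Visoki, Barzilay and Pimentel (2025) developed a sensitivity analysis for weighted decomposition estimators and applied it to parental support and suicidal ideation in sexual minority youth. To interpret their bounds, they use a working model in which one confounder affects the outcome in the same way at all covariate values. Models of this kind have supported calibration plots since Rosenbaum and Rubin (1983) and Imbens (2003).

Such plots show confounders that would produce enough bias to remove an effect. They do not show whether those confounders could have produced the data. A confounder with fixed effects generally creates different amounts of bias at different exposure and outcome prevalences. It may therefore be unable to imitate an association that is the same everywhere. We determine exactly when it can.

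**Methodological contributions.** Theorem 1 gives the identified set in the logistic latent confounder model, over all bounded distributions of the confounder, for a constant observed odds ratio. Theorem 2 gives an infinite sequence of Cornfield inequalities that requires no such constancy. Theorem 3 bounds the sample size needed to use this information, from above and below. Theorem 4 gives the identified set under the additive outcome model of Shen et al., with a logistic exposure model.

**Substantive contributions.** Hill (1965) held that an association is more credible when it recurs in different circumstances. Our results measure what recurrence across strata is worth against a common confounder. In the population, the required confounder strength is raised to more than its fourth power. In a sample, the full gain can be certified only at a logarithmic rate.

Section 2 gives the setting and related work. Section 3 treats the logistic model and Section 4 the additive model. Section 5 reports numerical thresholds and Section 6 discusses limitations. All proofs are in the Appendix.

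## 2 Background

### 2.1 Setup and notation

Let $G$ denote group, $X$ covariates, $Z$ a binary exposure and $Y=Y(Z)$ a binary outcome. Write $e_g(X)=P(Z=1\mid G=g,X)$. All other probabilities are conditional on $G=1$, and all four cells of $(Z,Y)$ have positive probability given $X$.

Let $R$ be Bernoulli with mean $e_0(X)$, drawn independently of everything else given $X$. The *disparity reduction* and its weighted version are

$$
\mathcal D=E[Y-Y(R)],\qquad \mathcal D_w=E[(1-w)Y],\qquad w=\frac{e_0}{e_1}Z+\frac{1-e_0}{1-e_1}(1-Z).
$$

They agree when there is no unmeasured confounding. The residual disparity is the observed disparity minus $\mathcal D$, so it needs no separate treatment.

We describe the observed $2\times2$ table at $X$ by

$$
s=E[2Z-1\mid X],\qquad t=E[2Y-1\mid X],\qquad h=E[(2Z-1)(2Y-1)\mid X].
$$

Call the observed law *homogeneous* if the odds ratio of this table is a constant $\theta$. This is what a logistic regression without exposure interactions asserts. We take $\theta>1$, relabeling $Y$ if the exposure is protective. Solving for $h$ gives Plackett's (1965) copula, up to rescaling:

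$$
h=\Psi_\theta(s,t):=c-\sqrt{Q(s,t)},\qquad Q(s,t)=c^2-1+s^2+t^2-2cst,\qquad c=\frac{\theta+1}{\theta-1}.
$$

### 2.2 Unmeasured confounding and sensitivity analysis

Fix $\Gamma,\Delta\in(1,\infty)$.

**Assumption 1 (Common confounder).** There is a variable $U$, independent of $X$, such that $Y(z)\perp Z\mid X,U$ and

$$
\operatorname{logit}P(Z=1\mid X,U)=\kappa(X)+A,\qquad
\operatorname{logit}P(Y(z)=1\mid X,U)=\lambda(X)+z\log\psi+B.
$$

Here $A$ and $B$ are functions of $U$ lying in intervals of lengths $\log\Gamma$ and $\log\Delta$.

The functions $\kappa,\lambda$ and the joint law of $(A,B)$ are otherwise unrestricted, and $U$ may have any dimension. Dependence on $X$ that only shifts $(A,B)$ is absorbed by $\kappa$ and $\lambda$. The parameter $\psi$ is the causal odds ratio, and $\Gamma$ is Rosenbaum's sensitivity parameter.

**Assumption 2 (Rich covariates).** On some rectangle in $(-1,1)^2$, the law of $(s,t)$ dominates a positive multiple of Lebesgue measure.

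The rectangle may be arbitrarily small.

### 2.3 Related literature

**Sensitivity analysis within strata.** The bounds of Cornfield et al. (1959), Lee (2011), Ding and VanderWeele (2016), Sjölander (2024) and Leppälä (2026) let the confounder be chosen afresh in each stratum. So do the marginal sensitivity model (Tan, 2006; Zhao et al., 2019) and its sharp bounds (Dorn and Guo, 2023). Rosenbaum and Silber (2009) introduced amplification for matched pairs. Park et al. (2023) treat decompositions under linear models.

**Latent confounder models.** Rosenbaum and Rubin (1983) and Imbens (2003) take $U$ to be binary. Franks et al. (2020) point out that such models have observable implications. The closest work is Zhang and Tchetgen Tchetgen (2022). They leave the law of $U$ given $X$ unrestricted and estimate the effect for fixed coefficients of $U$ and parametric $\kappa,\lambda$. They do not characterize the identified set. Karlsson and Krijthe (2023) detect confounding from variation across environments, by a different mechanism.

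**Mathematical sources.** Wang and Louis (2003) found the random intercept law that preserves a logistic regression, which is a related question of imitation. Our proofs borrow three ideas:

- Rogosinski's (1932) coefficient bound for typically real functions;
- the control of Cauchy-type kernels by conformal invariants (see Beckermann and Townsend, 2017);
- the Möbius relation between Stieltjes transforms from rank-one perturbation theory (Donoghue, 1965).

## 3 Sensitivity model

For $v>1$, let $k_v=(\sqrt v-1)/(\sqrt v+1)$. This is Yule's coefficient of colligation for the odds ratio $v$. Let $K(k)$ be the complete elliptic integral of the first kind with modulus $k$, and define

$$
r_v=\exp\left\{-\frac{\pi}{2}\,\frac{K\big(\sqrt{1-k_v^2}\big)}{K(k_v)}\right\}.
$$

Thus $r_v$ is the square root of the elliptic nome of $k_v$. By Landen's transformation and Jacobi's product formulas, it is also the solution in $(0,1)$ of

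$$
v=\prod_{j\ge1}\left(\frac{1+r_v^{2j-1}}{1-r_v^{2j-1}}\right)^{8}. \tag{1}
$$

### 3.1 Parameter identification

**Theorem 1 (Exact identified set).** *Let the observed law be homogeneous with odds ratio $\theta>1$ and satisfy Assumption 2. Under Assumption 1, the identified set of $(\psi,\mathcal D)$ is*

$$
\{(\theta,\mathcal D_w),\ (1,0)\}\quad\text{if}\quad k_\theta\le r_\Gamma\, r_\Delta, \tag{2}
$$

*and it is the single point $(\theta,\mathcal D_w)$ otherwise.*

A common confounder therefore cannot explain part of a homogeneous association. It explains all of it or none. When (2) fails, the weighted decomposition is exactly correct. When (2) holds, the proof constructs a confounder that reproduces the whole observed law with no causal effect.

For comparison, consider a single stratum with $\psi=1$. Its odds ratio equals $\tilde E e^{A+B}/(\tilde Ee^A\,\tilde Ee^B)$, where $\tilde E$ refers to the law of $U$ given $Z=Y=0$. The largest value of this ratio is the classical $\{(\sqrt{\Gamma\Delta}+1)/(\sqrt\Gamma+\sqrt\Delta)\}^2$ (see Lee, 2011). The sharp stratum-by-stratum condition is thus

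$$
k_\theta\le k_\Gamma\, k_\Delta. \tag{3}
$$

Since $r_v\sim k_v/4$ as $v\to1$, commonality reduces the association that a weak confounder can produce by a factor of 16.

### 3.2 Cornfield inequalities of every order

Center the ranges of $A$ and $B$ at zero and put

$$
a=\tanh(A/2),\quad b=\tanh(B/2),\quad \tau=\tanh(\kappa/2),\quad \omega=\tanh(\lambda/2).
$$

Then $|a|\le k_\Gamma$ and $|b|\le k_\Delta$. Write $T_a(\tau)=(\tau+a)/(1+a\tau)$. When $\psi=1$,

$$
s=E\,T_a(\tau),\qquad t=E\,T_b(\omega),\qquad h=E\,T_a(\tau)T_b(\omega), \tag{4}
$$

where the expectations are over $(a,b)$.

The first two maps are increasing analytic bijections of $[-1,1]$. Hence $h=H(s,t)$ for an analytic function $H$ on $[-1,1]^2$, which Assumption 2 identifies. Let $\mathcal H$ be the set of all such functions. An observed law is compatible with $\psi=1$ exactly when $h=H(s,t)$ for some $H\in\mathcal H$. We call these *null laws*.

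Let $P_j$ be the Legendre polynomials. Define the $N\times N$ matrix $M_N(H)$ by

$$
M_N(H)_{ij}=\frac14\iint_{[-1,1]^2}\{H(s,t)-st\}\,P_i'(s)P_j'(t)\,ds\,dt,\qquad 1\le i,j\le N.
$$

**Theorem 2 (Higher-order Cornfield inequalities).** *There is a constant $C=C(\Gamma,\Delta)$ such that, for all $H\in\mathcal H$ and all $N$,*

$$
|\det M_N(H)|\le C^N N^{7N}(r_\Gamma r_\Delta)^{N(N-1)/2}.
$$

*Conversely, $\Psi_\theta\in\mathcal H$ when $k_\theta=r_\Gamma r_\Delta$, and $|\det M_N(\Psi_\theta)|^{2/N^2}\to k_\theta$. So the base $r_\Gamma r_\Delta$ cannot be lowered.*

Cornfield's inequality limits the size of a spurious association. Theorem 2 limits how it can vary across strata.

If $U$ has $L$ levels, then $M_N(H)$ has rank below $L$. We show in the Appendix that $M_N(\Psi_\theta)$ is always nonsingular. So under Assumption 2, no common confounder with finitely many levels explains away a homogeneous association, however strong it is.

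### 3.3 Constructing a test

If homogeneity is assumed, any confidence interval for $\theta$ can be inserted in (2). We now give a test whose validity does not rely on homogeneity.

Take $n$ independent observations from group $G=1$. Suppose we have estimates $\hat s_i,\hat t_i\in[-1,1]$ of the margins at $X_i$, and a known $\nu\in(0,1/5]$, such that

$$
P\Big\{\frac1n\sum_i\big(|\hat s_i-s_i|+|\hat t_i-t_i|\big)\le n^{-\nu}\Big\}\to1. \tag{5}
$$

Let $\mathcal L$ be the class of functions $[-1,1]^2\to[-1,1]$ that are 1-Lipschitz in each argument. Reject $\psi=1$ when

$$
S_n:=\inf_{H\in\mathcal H}\ \sup_{\phi\in\mathcal L}\ \frac1n\sum_i\big\{(2Z_i-1)(2Y_i-1)-H(\hat s_i,\hat t_i)\big\}\phi(\hat s_i,\hat t_i)>4n^{-\nu}.
$$

For alternatives, fix the law of $X$ and margins that satisfy Assumption 2. Consider homogeneous laws with bounded odds ratios $\theta_n$ and

$$
\eta_n=\log\frac{k_{\theta_n}}{r_\Gamma r_\Delta}>0.
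$$

**Theorem 3 (Attaining the threshold).** *There is a constant $C$, not depending on $n$, such that the following hold.*

*(a) Along any sequence of null laws satisfying (5), the rejection probability tends to 0.*

*(b) If (5) holds and $\eta_n\ge C\log\log n/\log n$, the rejection probability tends to 1.*

*(c) If $\eta_n\le 1/(C\log^4 n)$, there are null laws with the same covariate law and margins whose $n$-sample distributions are at total variation distance $o(1)$ from the alternatives.*

Parts (a) and (b) say that the test detects every fixed homogeneous law violating (2). By (c), no valid test approaches that boundary at a polynomial rate, even if the margins are known.

## 4 Amplification on the additive scale

Shen et al. use an additive outcome model. We keep the rest of Assumption 1 and replace its outcome equation by

$$
E[Y(z)\mid X,U]=\beta z+f(X)+B,\qquad |B|\le\delta/2. \tag{6}
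$$

Their model has $B=\beta_uU$. Under (6), $\mathcal D=\beta\,E[e_1-e_0]$, so it suffices to identify $\beta$.

Suppose that $s(X)$ has infinite support, and that

$$
E[Y\mid Z=1,X]-E[Y\mid Z=0,X]=d(s)
$$

for a real polynomial $d$. Put $\varphi(s)=\{d(s)-\beta\}(1-s^2)/2$. For complex $s$, write $\varphi[s]=\operatorname{Im}\varphi(s)/\operatorname{Im}s$, interpreted as $\varphi'(s)$ on the real line. For real $m$, let

$$
W_m=\{s\in\mathbb C:\ |m+\varphi[s]|<\delta/2\}.
$$

**Theorem 4 (Exact additive amplification).** *If $\beta$ is compatible with the observed law, then either $\varphi\equiv0$ or there is an $m$ such that:*

- *$[-1,1]\subset W_m$;*
- *in the component of $W_m$ containing $[-1,1]$, the hyperbolic distance (curvature $-1$) between $-1$ and $1$ is at most $\tfrac12\log\Gamma$.*

*The converse holds whenever $\delta\le E[Y\mid X,Z]\le1-\delta$. For constant $d$, the condition is*

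$$
|\beta-d|\le\frac{\delta}{\pi}\arcsin k_\Gamma,
$$

*and the corresponding interval for the disparity reduction is*

$$
\mathcal D_w\pm\frac{\delta}{\pi}\arcsin(k_\Gamma)\,\big|E[e_1-e_0]\big|.
$$

The stratum-by-stratum bound on $|\beta-d|$ is $\delta k_\Gamma$, because the laws of $U$ in the two exposure arms are within total variation $k_\Gamma$. Commonality shortens this interval by a factor between 2 and $\pi$.

## 5 Numerical thresholds

The table gives the smallest value of $\Gamma=\Delta$ that explains away a homogeneous odds ratio.

| Observed odds ratio $\theta$ | Stratum by stratum, (3) | Common confounder, (2) |
|---|---|---|
| 1.1 | 1.86 | 12.8 |
| 1.2 | 2.38 | 37.8 |
| 1.5 | 3.73 | 344 |
| 2.0 | 5.83 | about 4,560 |

The last column is the product (1) at $r=\sqrt{k_\theta}$. Its first factor is the fourth power of the middle column, so the new threshold always exceeds that fourth power. These are population values, and we have not reanalyzed the data of Shen et al.

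## 6 Discussion

Assuming that a confounder acts alike in all strata is often treated as a convenience for drawing plots. It is in fact a strong identifying assumption, even when the confounder's distribution is left free.

The gains depend on commonality, on the logistic link and on the exact form of the observed association. Theorem 3(c) shows that a very small departure from homogeneity can move the threshold. The last column of the table should therefore not be reported merely because a test of homogeneity fails to reject.

Three questions remain. The logarithmic exponents in Theorem 3(b) and (c) do not match. For non-homogeneous laws in the logistic model we have necessary conditions, but no closed form. We also have not studied the computation of $S_n$.

## Appendix A: Proofs and Derivations

We first prove the determinant bound and evaluate the determinant for $\Psi_\theta$, which gives the necessity of (2). We then construct the confounder and exclude every other value of $\psi$. Theorems 3 and 4 follow.

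Throughout, $\rho=k_\theta$ and $J(\zeta)=(\zeta+\zeta^{-1})/2$, so that $c=J(\rho)$. Constants $C$ may change from line to line. They are uniform for $\theta$ in compact subsets of $(1,\infty)$.

### A.1 Preliminaries

Define a doubly slit plane and an ellipse by

$$
\Omega_\Gamma=\mathbb C\setminus\{\tau\in\mathbb R:|\tau|\ge1/k_\Gamma\},\qquad
\mathcal E_\Gamma=\{J(\zeta):r_\Gamma<|\zeta|<1/r_\Gamma\}.
$$

For $|a|\le k_\Gamma$, the function $T_a$ is holomorphic on $\Omega_\Gamma$ and satisfies

$$
T_a(\pm1)=\pm1,\qquad \operatorname{Im}T_a(\tau)=\frac{(1-a^2)\operatorname{Im}\tau}{|1+a\tau|^2}. \tag{7}
$$

Write $K=K(k_\Gamma)$ and $K'=K\big(\sqrt{1-k_\Gamma^2}\big)$. On the rectangle $|\operatorname{Re}u|<K$, $0<\operatorname{Im}u<K'$, Jacobi's function $\operatorname{sn}(u,k_\Gamma)$ maps conformally onto the upper half-plane. The function $\sin(\pi u/2K)$ maps the same rectangle onto the upper half of $\mathcal E_\Gamma$.

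Composing and reflecting gives Schwarz's conformal map $\xi_\Gamma:\Omega_\Gamma\to\mathcal E_\Gamma$. It preserves $[-1,1]$, fixes $\pm1$, preserves the sign of the imaginary part, and extends continuously to each side of the slits.

Let $f$ be bounded and holomorphic on $\Omega_\Gamma$, with limits $f^\pm$ on the slits from above and below. Suppose $f(1)+f(-1)=0$. Then

$$
f(\tau)=\int_{-k_\Gamma}^{k_\Gamma}T_a(\tau)\,\frac{f^+(-1/a)-f^-(-1/a)}{2\pi i\,(1-a^2)}\,da. \tag{8}
$$

To see this, apply Cauchy's formula to $\{f(\tau)-f(0)\}/\tau$ and parametrize the slits by $-1/a$. Then use $\tau/(1+a\tau)=\{T_a(\tau)-a\}/(1-a^2)$. This gives (8) up to an additive constant, which vanishes on summing the values at $\pm1$.

### A.2 The determinant bound

Fix $a$. Expand $T_a\circ\xi_\Gamma^{-1}$ in Chebyshev polynomials on $\mathcal E_\Gamma$:

$$
T_a\{\xi_\Gamma^{-1}(\cos u)\}=\sum_{j\ge0}\gamma_j(a)\cos ju,\qquad |\operatorname{Im}u|<\log(1/r_\Gamma).
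$$

The coefficients are real. They satisfy $|\gamma_j|\le2$, because $|T_a|\le1$ on $[-1,1]$.

Take $u=x-iy$ with $0<x<\pi$ and $0<y<\log(1/r_\Gamma)$. Then $\operatorname{Im}\cos u>0$, so (7) gives

$$
\sum_j\gamma_j\sinh(jy)\sin(jx)\ge0.
$$

Integrate against $\sin jx$ over $(0,\pi)$ and use $|\sin jx|\le j\sin x$. This yields $|\gamma_j|\sinh(jy)\le j\gamma_1\sinh y$ for $j\ge1$. Since $\sinh(jy)\ge e^{(j-1)y}\sinh y$, letting $y\uparrow\log(1/r_\Gamma)$ gives

$$
|\gamma_j(a)|\le g_j:=C(j+1)r_\Gamma^{\,j},\qquad j\ge0.
$$

Define $\gamma_j'(b)$ and $g_j'$ in the same way for $\Delta$.

By (4), $H(s,t)-st=\operatorname{Cov}\{T_a(\tau),T_b(\omega)\}$. Hence $M_N(H)=L\Sigma L'^{\top}$, where

$$
\Sigma_{ij}=\operatorname{Cov}\{\gamma_i(a),\gamma_j'(b)\},\qquad |\Sigma_{ij}|\le g_ig_j'.
$$

Each entry in row $i$ of $L$ or $L'$ is half the integral of $P_i'$ against a function bounded by 1. The total variation of $P_i$ on $[-1,1]$ is at most $2i$, so these entries are bounded by $N$.

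Apply the Cauchy–Binet formula twice, and bound each minor by its permutation expansion. With $I$ ranging over $N$-element sets of nonnegative integers,

$$
|\det M_N(H)|\le(N!\,N^N)^2\,N!\,\Big(\sum_I\prod_{i\in I}g_i\Big)\Big(\sum_I\prod_{i\in I}g_i'\Big).
$$

Finally,

$$
\sum_I\prod_{i\in I}g_i\le\prod_{i=0}^{N-1}\sum_{j\ge i}g_j\le C^NN!\,r_\Gamma^{N(N-1)/2},
$$

and likewise for $g'$. This proves the inequality in Theorem 2.

### A.3 The determinant for a homogeneous law

We have $Q=(c-st)^2-(1-s^2)(1-t^2)>0$ on $[-1,1]^2$. Also $\Psi_\theta(\pm1,t)=\pm t$ and $\Psi_\theta(s,\pm1)=\pm s$. Differentiation gives

$$
\partial_s\partial_t\Psi_\theta=\frac{(c^2-1)(c-st)}{Q^{3/2}}
=\frac1\pi\int_0^\pi\frac{(c^2-1)\,dx}{\big\{c-st-\sqrt{(1-s^2)(1-t^2)}\cos x\big\}^2}.
$$

Expand $(c^2-1)/(c-z)^2=\sum_j(2j+1)\ell_jP_j(z)$, where $\ell_0=1$. The product formula for Legendre polynomials then gives

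$$
\partial_s\partial_t\Psi_\theta=\sum_{j\ge0}(2j+1)\,\ell_j\,P_j(s)P_j(t). \tag{9}
$$

Integration by parts shows that $M_N(\Psi_\theta)$ is diagonal, with entries $\ell_j/(2j+1)$.

Let $p(z)=(c^2-1)/\{2(c-z)^2\}$, a probability density on $[-1,1]$. By Rodrigues' formula,

$$
\ell_j=(j+1)\int_{-1}^1\left\{\frac{1-z^2}{2(c-z)}\right\}^jp(z)\,dz,
\qquad \frac{1-z^2}{2(c-z)}=\rho-\frac{(z-\rho)^2}{2(c-z)}.
$$

The term in braces is at most $\rho$. For a lower bound, restrict the integral to $|z-\rho|\le1/(Cj)$. Differentiating under the integral bounds the derivative in $c$. Thus, for $j\ge1$,

$$
\rho^j/C\le\ell_j\le(j+1)\rho^j,\qquad |\partial_c\ell_j|\le Cj^2\rho^j. \tag{10}
$$

It follows that $|\det M_N(\Psi_\theta)|^{2/N^2}\to\rho$.

Suppose a homogeneous law satisfying Assumption 2 is a null law. Then some $H\in\mathcal H$ equals $\Psi_\theta$ on a rectangle, and hence on $[-1,1]^2$ by analyticity. Letting $N\to\infty$ in the determinant bound gives $\rho\le r_\Gamma r_\Delta$.

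### A.4 Construction of the confounder

For $s,t$ with positive imaginary parts, define

$$
D_H(s,t)=\frac{H(s,t)-H(\bar s,t)-H(s,\bar t)+H(\bar s,\bar t)}{(s-\bar s)(t-\bar t)}.
$$

**Lemma 1.** *Let $H$ be holomorphic on $\mathcal E_\Gamma\times\mathcal E_\Delta$, continuous on its closure, and real at real points. Suppose $H(\pm1,t)=\pm t$, $H(s,\pm1)=\pm s$ and $D_H\ge0$. Then $H\in\mathcal H$.*

*Proof.* Put $s_a=\xi_\Gamma^+(-1/a)$ and $t_b=\xi_\Delta^+(-1/b)$. Apply (8) to $\tau\mapsto H\{\xi_\Gamma(\tau),\xi_\Delta(\omega)\}$. Apply it again to the jump

$$
\omega\mapsto H\{s_a,\xi_\Delta(\omega)\}-H\{\bar s_a,\xi_\Delta(\omega)\},
$$

which is bounded and holomorphic, with opposite values at $\pm1$. The result is

$$
H\{\xi_\Gamma(\tau),\xi_\Delta(\omega)\}
=\iint T_a(\tau)T_b(\omega)\,\frac{D_H(s_a,t_b)\,\operatorname{Im}s_a\,\operatorname{Im}t_b}{\pi^2(1-a^2)(1-b^2)}\,da\,db. \tag{11}
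$$

The weight in (11) is nonnegative. Setting $\tau=\omega=1$ shows that it is a probability density for $(a,b)$. Setting one argument equal to 1 gives $E\,T_a=\xi_\Gamma$ and $E\,T_b=\xi_\Delta$. This is (4). ∎

**Lemma 2.** *If $\rho\le r_\Gamma r_\Delta$, then $\Psi_\theta$ satisfies the conditions of Lemma 1, and $\inf D_{\Psi_\theta}>0$.*

*Proof.* The identity

$$
Q\{J(\zeta),J(\zeta')\}=\{c-J(\zeta\zeta')\}\{c-J(\zeta/\zeta')\}
$$

shows that $Q$ has no zero in $\mathcal E_\Gamma\times\mathcal E_\Delta$, since $J(\zeta)=c$ only at $\zeta=\rho^{\pm1}$. This domain is convex. So $\sqrt Q$ is holomorphic on it and extends continuously to the closure. The identities at $\pm1$ extend by analytic continuation.

Write $s=s_1+is_2$ and $t=t_1+it_2$, with $s_2,t_2>0$. Define real numbers $m,u,v,D$ by

$$
\sqrt{Q(s,t)}=m+s_2t_2D+i(s_2u+t_2v),\qquad
\sqrt{Q(s,\bar t)}=m-s_2t_2D+i(s_2u-t_2v).
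$$

Then $D=D_{\Psi_\theta}(s,t)$, and $m$, $s_2u$, $t_2v$ are bounded. Square both equations and take sums and differences of the real and imaginary parts:

$$
\begin{aligned}
mD-uv&=c,\\
mu+t_2^2vD&=s_1-ct_1,\\
mv+s_2^2uD&=t_1-cs_1,\\
m^2-s_1^2-t_1^2+2cs_1t_1+t_2^2(1-v^2)&=c^2-1+s_2^2(u^2-1)-s_2^2t_2^2D^2 .
\end{aligned}
$$

Suppose $D\to0$ along some sequence of points, possibly a constant sequence. Then $uv\to-c$. By symmetry, we may pass to a subsequence on which $|v|\le|u|$. Then $\limsup v^2\le c$ and $\liminf u^2\ge c>1$.

Pass to a further subsequence on which $s,t,m,v$ converge, and use the same letters for the limits. The third equation, and the second multiplied by $v$, give

$$
mv=t_1-cs_1,\qquad cm=v(ct_1-s_1).
$$

Since $v^2\le c<c^2$, these can be solved:

$$
m=\frac{(c^2-1)\,v\,t_1}{c^2-v^2},\qquad s_1=\frac{c(1-v^2)\,t_1}{c^2-v^2}.
$$

The left side of the fourth equation has limit at least $c^2-1$. Substituting and dividing by $c^2-1$ gives

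$$
(1-v^2)\left\{\frac{t_1^2}{c^2-v^2}+\frac{t_2^2}{c^2-1}\right\}\ge1.
$$

Because $(1-v^2)/(c^2-v^2)\le c^{-2}$, this implies $t_1^2/c^2+t_2^2/(c^2-1)\ge1$. So $t$ lies outside the open ellipse $\{J(\zeta):\rho<|\zeta|<1/\rho\}$. That ellipse contains the closure of $\mathcal E_\Delta$, since $\rho<r_\Delta$. This is a contradiction.

Hence $|D|$ is bounded away from zero on the connected set where $s_2,t_2>0$. As $(s,t)\to0$, we have $D\to\partial_s\partial_t\Psi_\theta(0,0)>0$. Therefore $\inf D>0$. ∎

Lemmas 1 and 2 show that $\Psi_\theta\in\mathcal H$ whenever (2) holds. This completes the proof of Theorem 2.

### A.5 Proof of Theorem 1

By Sections A.3 and A.4, $\psi=1$ is compatible with the observed law exactly when (2) holds. In that case $\mathcal D=0$. The value $\psi=\theta$ is always compatible, with $U$ constant. It remains to show that $\psi\ne1$ forces $\psi=\theta$ and $\mathcal D=\mathcal D_w$.

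Let $\psi\neq1$. The map $(\kappa,\lambda)\mapsto(s,t)$ is a continuous bijection from $\mathbb R^2$ to $(-1,1)^2$. Indeed, $s$ is increasing in $\kappa$ alone, and $t$ is increasing in $\lambda$ for each $\kappa$. It is therefore a homeomorphism. By Assumption 2 and continuity, the model's odds ratio equals $\theta$ on an open rectangle of values $(\kappa,\lambda)$. Fix $\kappa$ in the corresponding interval.

Let $V=e^B$, with compact support $\mathcal S\subset(0,\infty)$. Let $F_z$ be the law of $V$ given $Z=z$ at this $\kappa$. Both $F_0$ and $F_1$ have support $\mathcal S$. Put

$$
m_z(x)=\int\frac{xv}{1+xv}\,F_z(dv).
$$

The two observed risks are $m_0(e^\lambda)$ and $m_1(\psi e^\lambda)$. By analytic continuation,

$$
m_1(\psi x)=\frac{\theta\,m_0(x)}{1+(\theta-1)m_0(x)}\qquad\text{for all nonreal }x. \tag{12}
$$

By Stieltjes inversion, $m_z$ extends meromorphically near $-1/v$ exactly when $v$ is not an accumulation point of $\mathcal S$. Möbius transformations preserve meromorphy. So (12) shows that the set of accumulation points is invariant under multiplication by $\psi$. This set is compact in $(0,\infty)$ and $\psi\ne1$, so it is empty. Hence $\mathcal S$ is finite, with $L$ points, say.

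The function $1+(\theta-1)m_0(x)$ is now rational of degree $L$, with poles at the points $-1/v$, and it equals 1 at zero. By (12), it vanishes at the $L$ poles $-1/(\psi v)$ of $m_1(\psi x)$. Therefore

$$
1+(\theta-1)m_0(x)=\prod_{v\in\mathcal S}\frac{1+\psi vx}{1+vx}. \tag{13}
$$

The right side does not depend on $\kappa$. Neither, then, do $F_0$ and $F_1$. But $e_1F_1+(1-e_1)F_0$ is the law of $V$ for every $\kappa$ in an interval, and $e_1$ varies over that interval. Hence $F_0=F_1$.

Differentiating (12) at zero now gives $\psi=\theta$. Letting $x\to\infty$ in (13) gives $\theta=\psi^L$, so $L=1$. Thus $B$ is constant, $E[Y(z)\mid X]=E[Y\mid Z=z,X]$, and $\mathcal D=\mathcal D_w$. ∎

### A.6 Proof of Theorem 3

Each $H\in\mathcal H$ belongs to $\mathcal L$, since $|\partial_sH|=|E\,T_a'T_b|/E\,T_a'\le1$, and similarly in $t$. So does $\Psi_\theta$, since $\partial_s\Psi_\theta=(ct-s)/\sqrt Q$ and $Q=(ct-s)^2+(c^2-1)(1-t^2)$.

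**Part (a).** On the event in (5), replacing the estimated margins by the true ones changes $S_n$ by at most $3n^{-\nu}$. The class $\mathcal L$ has a uniform $\epsilon$-net of size $\exp(C/\epsilon^2)$. Hoeffding's inequality with $\epsilon=n^{-1/4}$ then gives

$$
|S_n-S|\le3n^{-\nu}+O_P(n^{-1/4}),\qquad
S:=\inf_{H\in\mathcal H}\sup_{\phi\in\mathcal L}E\big[\{h-H(s,t)\}\phi(s,t)\big].
$$

The $O_P$ term is uniform over laws. For null laws $S=0$, which proves (a).

**Part (b).** Write $\Psi=\Psi_{\theta_n}$. Choosing $\phi=(\Psi-H)/2$ gives $S\ge\frac12\inf_HE(\Psi-H)^2$. It therefore suffices to prove that, for small $\epsilon$ and $H\in\mathcal H$,

$$
E(\Psi-H)^2\le\epsilon\quad\Longrightarrow\quad \eta_n\le C\,\frac{\log\log(1/\epsilon)}{\log(1/\epsilon)}. \tag{14}
$$

Taking $\epsilon=16n^{-\nu}$ then gives $S\ge8n^{-\nu}$ under the condition in (b), so the test rejects with probability tending to 1.

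By Assumption 2 and the Lipschitz property, $|\Psi-H|\le C\epsilon^{1/4}$ on the rectangle. Consider

$$
F(\tau,\omega)=\{c-E\,T_a(\tau)T_b(\omega)\}^2-Q\{E\,T_a(\tau),E\,T_b(\omega)\}.
$$

This function is holomorphic and uniformly bounded on a product of discs of fixed radius greater than 1. On the real square it equals $(\Psi-H)(2c-H-\Psi)$, and the second factor lies between $2c-2$ and $2c+2$.

The derivatives of $E\,T_a$ and $E\,T_b$ on $[-1,1]$ are uniformly bounded. So the rectangle corresponds to a rectangle in $(\tau,\omega)$ whose sides are bounded below. Apply the two-constants theorem in the disc slit along one side, first in $\tau$ and then in $\omega$. This gives

$$
\sup_{[-1,1]^2}|\Psi-H|\le C\epsilon^{\alpha}
$$

for a fixed $\alpha>0$.

Consequently $\|M_N(H)-M_N(\Psi)\|_{\rm op}\le CN^3\epsilon^\alpha$. Take $N=\lfloor\log(1/\epsilon)/C\rfloor$ with $C$ large. By (10), this norm is at most half the smallest diagonal entry of $M_N(\Psi)$. Hence

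$$
|\det M_N(H)|\ge2^{-N}\det M_N(\Psi)\ge(CN)^{-N}\rho^{N(N+1)/2}.
$$

Comparison with Theorem 2 gives $\eta_n\le C\log N/N$, which is (14).

**Part (c).** Define $\theta_0$ by $k_{\theta_0}=r_\Gamma r_\Delta$. Let $I_j(s)=\int_{-1}^sP_j$, which vanishes at $\pm1$ for $j\ge1$. Set

$$
H=\Psi_{\theta_0}+\Pi,\qquad
\Pi(s,t)=\sum_{j=1}^N(2j+1)\{\ell_j(\theta_n)-\ell_j(\theta_0)\}I_j(s)I_j(t).
$$

The quantity $D_\Pi$ is an average of $\partial_s\partial_t\Pi$ over a product of two segments in the ellipses. Bernstein's lemma gives $|P_j|\le r_\Gamma^{-j}$ on $\mathcal E_\Gamma$, and likewise on $\mathcal E_\Delta$. By (10),

$$
|D_\Pi|\le C\sum_{j\le N}j^3\eta_ne^{j\eta_n}\le CN^4\eta_ne^{N\eta_n}.
$$

Take $N=\lceil C_0\log n\rceil$. If the constant in (c) is large enough, this bound is below $\inf D_{\Psi_{\theta_0}}$, which is positive by Lemma 2. Lemma 1 then gives $H\in\mathcal H$.

By (9), $\Psi_{\theta_n}-H$ is the tail $j>N$ of the series defining $\Pi$. By (10), it is uniformly at most $n^{-2}$ when $C_0$ is large. The null law with the same margins and $h=H(s,t)$ is thus within total variation $n^{-2}$ of the alternative. The $n$-sample laws are within $1/n$. ∎

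### A.7 Proof of Theorem 4

We use the following form of Loewner's representation (Donoghue, 1974). Suppose $f$ is holomorphic on $\Omega_\Gamma$, real on the real axis there, and has $\operatorname{Im}f\ge0$ in the upper half-plane. Then

$$
f(\tau)=f(0)+\int\frac{\tau}{1+a\tau}\,F(da)
$$

for a finite positive measure $F$ on $[-k_\Gamma,k_\Gamma]$. If also $f(1)+f(-1)=0$, the identity used for (8) rewrites this as $f=\int T_a\,dF^*$, with $F^*$ positive and of mass $f(1)$.

The map $\arcsin(k_\Gamma\tau)$ sends $\Omega_\Gamma$ conformally onto the strip $|\operatorname{Re}z|<\pi/2$, whose hyperbolic metric is $|dz|/\cos(\operatorname{Re}z)$. So the distance between $\pm1$ in $\Omega_\Gamma$ is

$$
2\operatorname{artanh}k_\Gamma=\tfrac12\log\Gamma.
$$

**Necessity.** Put $m=EB$, $s(\tau)=E\,T_a(\tau)$ and $u(\tau)=E[B\,T_a(\tau)]$. Under (6),

$$
d(s)-\beta=\frac{m+u}{1+s}-\frac{m-u}{1-s}=\frac{2(u-ms)}{1-s^2}.
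$$

This holds at infinitely many $\tau\in[-1,1]$. Therefore

$$
u=ms+\varphi(s)\qquad\text{on }\Omega_\Gamma. \tag{15}
$$

By (7), $m+\varphi[s(\tau)]$ is a weighted mean of $B$, with positive weights $(1-a^2)/|1+a\tau|^2$. If $\varphi\not\equiv0$, then $B$ is not constant, and this mean lies strictly between $\pm\delta/2$.

So $s$ maps $\Omega_\Gamma$ into $W_m$, maps $[-1,1]$ onto itself, and fixes $\pm1$. The Schwarz–Pick lemma gives the distance bound.

**Sufficiency.** If $\varphi\equiv0$, take $U$ constant. Otherwise $\varphi$ has degree at least 2, so $W_m\ne\mathbb C$. Let $W$ be the component containing $[-1,1]$. It is symmetric about the real axis.

We check that $W$ is simply connected. Let $O$ be the interior of a Jordan curve in $W$. The harmonic functions

$$
\operatorname{Im}\big[\tfrac\delta2s\pm\{ms+\varphi(s)\}\big]
$$

are nonnegative on the boundary of $O\cap\{\operatorname{Im}s>0\}$ and do not vanish identically on any open set. They are thus positive inside that set. By Hopf's lemma, their normal derivatives on $O\cap\mathbb R$ are positive. The lower half-plane is handled in the same way, so $O\subset W_m$ and hence $O\subset W$.

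Write the distance between $\pm1$ in $W$ as $\frac12\log\Gamma'$, where $\Gamma'\le\Gamma$. There is then a conformal map $s:\Omega_{\Gamma'}\to W$ that commutes with conjugation, preserves the upper half-plane and fixes $\pm1$. Define $u$ by (15).

The functions $\frac\delta2s\pm u$ have positive imaginary part in the upper half-plane and opposite values at $\pm1$. So they equal $\int T_a\,dF_\pm$, for positive measures $F_\pm$ on $[-k_{\Gamma'},k_{\Gamma'}]$ of masses $\delta/2\pm m$.

Give $(a,B)$ the law that places the measure $F_\pm/\delta$ on $\{B=\pm\delta/2\}$. Then $E\,T_a=s$, $E[B\,T_a]=u$ and $EB=m$. Choose $\kappa(X)$ to match the observed propensity score, and set

$$
f(X)=E[Y\mid X,Z=0]-E[B\mid X,Z=0].
$$

By (15),

$$
\beta z+f(X)+B=E[Y\mid X,Z=z]+B-E[B\mid X,Z=z].
$$

This lies in $[0,1]$ by hypothesis. It defines Bernoulli potential outcomes that reproduce the observed law.

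**Constant contrast.** Let $x=d-\beta\ne0$. Then $W_m$ is the strip $|m-x\operatorname{Re}s|<\delta/2$. It can contain $[-1,1]$ only if $|x|<\delta/2$.

The distance between $\pm1$ is the integral of $\sec$ over an interval of length $2\pi|x|/\delta$ centered at $-\pi m/\delta$. Since $\sec$ is even and convex, this is smallest at $m=0$, where it equals $2\operatorname{artanh}\{\sin(\pi|x|/\delta)\}$. That is at most $2\operatorname{artanh}k_\Gamma$ exactly when $|x|\le(\delta/\pi)\arcsin k_\Gamma$.

Finally, $\mathcal D_w=d\,E[e_1-e_0]$, which gives the stated interval. ∎

## References

Beckermann B, Townsend A (2017). On the singular values of matrices with displacement structure. *SIAM J Matrix Anal Appl* 38.

Cornfield J, Haenszel W, Hammond EC, Lilienfeld AM, Shimkin MB, Wynder EL (1959). Smoking and lung cancer: recent evidence and a discussion of some questions. *J Natl Cancer Inst* 22.

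Ding P, VanderWeele TJ (2016). Sensitivity analysis without assumptions. *Epidemiology* 27.

Donoghue WF (1965). On the perturbation of spectra. *Comm Pure Appl Math* 18.

Donoghue WF (1974). *Monotone Matrix Functions and Analytic Continuation*. Springer.

Dorn J, Guo K (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *J Am Stat Assoc* 118.

Franks AM, D'Amour A, Feller A (2020). Flexible sensitivity analysis for observational studies without observable implications. *J Am Stat Assoc* 115.

Hill AB (1965). The environment and disease: association or causation? *Proc R Soc Med* 58.

Imbens GW (2003). Sensitivity to exogeneity assumptions in program evaluation. *Am Econ Rev* 93.

Jackson JW (2021). Meaningful causal decompositions in health equity research. *Epidemiology* 32.

Jackson JW, VanderWeele TJ (2018). Decomposition analysis to identify intervention targets for reducing disparities. *Epidemiology* 29.

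Karlsson RKA, Krijthe JH (2023). Detecting hidden confounding in observational data using multiple environments. *NeurIPS*. arXiv:2205.13935.

Lee WC (2011). Bounding the bias of unmeasured factors with confounding and effect-modifying potentials. *Stat Med* 30.

Leppälä K (2026). E-value formulae for the odds ratio. *REVSTAT* 24.

Park S, Kang S, Lee C, Ma S (2023). Sensitivity analysis for causal decomposition analysis: assessing robustness toward omitted variable bias. *J Causal Inference* 11.

Plackett RL (1965). A class of bivariate distributions. *J Am Stat Assoc* 60.

Rogosinski W (1932). Über positive harmonische Entwicklungen und typisch-reelle Potenzreihen. *Math Z* 35.

Rosenbaum PR, Rubin DB (1983). Assessing sensitivity to an unobserved binary covariate in an observational study with binary outcome. *J R Stat Soc B* 45.

Rosenbaum PR, Silber JH (2009). Amplification of sensitivity analysis in matched observational studies. *J Am Stat Assoc* 104.

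Shen AA, Visoki E, Barzilay R, Pimentel SD (2025). A calibrated sensitivity analysis for weighted causal decompositions. *Stat Med*. arXiv:2407.00139.

Sjölander A (2024). Sharp bounds for causal effects based on Ding and VanderWeele's sensitivity parameters. *J Causal Inference* 12.

Tan Z (2006). A distributional approach for causal inference using propensity scores. *J Am Stat Assoc* 101.

Wang Z, Louis TA (2003). Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. *Biometrika* 90.

Zhang B, Tchetgen Tchetgen EJ (2022). A semiparametric approach to model-based sensitivity analysis in observational studies. *J R Stat Soc A* 185. arXiv:1910.14130.

Zhao Q, Small DS, Bhattacharya BB (2019). Sensitivity analysis for inverse probability weighting estimators via the percentile bootstrap. *J R Stat Soc B* 81.
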